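\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bup}{\boldsymbol{\upsilon}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}
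\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}

\title[Directions in affine lattices]{Poissonian pair correlation and convergence of moments for directions in affine lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Marklof on the convergence of moments for the number of affine lattice directions in a small random disc, and hence of the Poissonian pair correlation of these directions. The necessary escape of mass estimate is obtained directly on the sphere, from Poisson summation and Minkowski's second theorem. A single computation covers all dimensions and both of their hypotheses. The method also extends the range of moments: for a shift of Diophantine type $\kappa$ in dimension $d\geq 3$ we reach every order below $d+d/\kappa$, in place of $d+1/\kappa$.
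\end{abstract}

\maketitle

\section{Introduction}

Few explicit sequences are known to have the same pair correlation as independent random points, and fewer still in dimension greater than one. By a theorem of Kim and Marklof \cite{KM25}, the directions in an affine lattice form such a sequence. The purpose of this paper is to give a short proof of that theorem, and of the result on convergence of moments from which it is derived.

Fix $d\geq2$, $M_0\in\SL(d,\bR)$ and a row vector $\bxi\in\bR^d$, and put $\cL_{\bxi}=(\bZ^d+\bxi)M_0$. Enumerate the non-zero points of $\cL_{\bxi}$ as $\by_1,\by_2,\ldots$ so that the Euclidean norms $\|\by_j\|$ are non-decreasing, and let $\bup_j=\by_j/\|\by_j\|\in\bS^{d-1}$. Write $\bd$ for the geodesic distance on $\bS^{d-1}$ and $V$ for the volume of this sphere. The first $N$ directions have mean density one on the length scale $\ell_N=(V/N)^{1/(d-1)}$, and their {\em pair correlation function} is
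$$
R_N^2(s)=\frac{Q_N(s\ell_N)}{N},\qquad
Q_N(\theta)=\#\{(i,j): i,j\leq N,\ i\neq j,\ \bd(\bup_i,\bup_j)\leq\theta\}.
$$
It is called {\em Poissonian} if, for every $s>0$, it tends to the volume of the ball of radius $s$ in $\bR^{d-1}$:
$$
\lim_{N\to\infty}R^2_N(s)=\beta(s):=\frac{\pi^{\frac{d-1}{2}}s^{d-1}}{\Gamma(\frac{d+1}{2})}.
$$

The arithmetic of the shift enters through the function
$$
\zeta(\bxi,R)=\min\{|\bm| : \bm\in\bZ^d\setminus\{0\},\ |\bxi\cdot\bm|_\bZ\leq R^{-1}\}\qquad(R>0),
$$
where $|\cdot|$ is the maximum norm and $|\cdot|_\bZ$ is the distance to the nearest integer. Dirichlet's theorem gives
\begin{equation}\label{dirichlet}
1\leq\zeta(\bxi,R)\leq\lceil R^{1/d}\rceil .
\end{equation}
Following \cite{KM25}, we call $\bxi$ {\em $(\rho,\mu,\nu)$-vaguely Diophantine} if\footnote{The arXiv version of \cite{KM25} misprints $2^{\mu l}$ as $2^{\mu}$ in this definition. The weight $2^{\mu l}$ is the one summed in the proof of Proposition 5.1 there, and the one that yields the ranges stated after Theorem 2.2 there.}
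$$
\sum_{l=1}^\infty l^\rho\,2^{\mu l}\,\zeta(\bxi,2^{l-1})^{-\nu}<\infty .
$$
For example, suppose $\bxi$ is Diophantine of type $\kappa$, that is, $|\bxi\cdot\bm|_\bZ\gg|\bm|^{-\kappa}$ for all non-zero $\bm\in\bZ^d$. Then $\zeta(\bxi,R)\gg R^{1/\kappa}$, and the series converges as soon as $\kappa\mu<\nu$.

\begin{thm}[Kim and Marklof]\label{thmPair}
Let $\bxi\in\bR^d\setminus\bQ^d$. Suppose that $d\geq3$, or that $d=2$ and $\bxi$ is $(0,0,2)$-vaguely Diophantine. Then $(\bup_j)_{j=1}^\infty$ has Poissonian pair correlation.
\end{thm}

In the plane, Boca and Zaharescu \cite{BZ06} computed the pair correlation of directions on average over $\bxi$, and El-Baz, Marklof and Vinogradov \cite{EMV15} proved Theorem \ref{thmPair} for shifts of finite Diophantine type. Both \cite{EMV15} and \cite{KM25} start from the result of Marklof and Str\"ombergsson \cite{MS10} that the number of directions in a small disc with random centre $\bup$ converges in distribution, and so do we. The problem is then to show that the rare discs containing very many directions contribute little to the moments.

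To our knowledge, the only previous solution for $d\geq3$ is that of \cite{KM25}. There the count is majorised by a function on a Siegel set in the space of affine lattices. This function is averaged over horospheres, and the estimate is then transferred to spheres. A large count is explained by several vectors of the dual lattice which belong to a basis reduced for a norm depending on $\bup$. In the Euclidean sense these vectors can be almost parallel. Most of the work \cite[Lemmas 5.3--5.5]{KM25} goes into sorting such tuples by their successive angles, and into estimating their number and the associated volumes in several regimes.

Our observation is that the angles disappear if one keeps only the {\em span} $W$ of the short dual vectors, and describes $W$ by its {\em Euclidean} successive minima. The new vectors need not be short in the norm attached to $\bup$. Their failure to be so is however governed by one number, the length of the projection of $\bup$ to $W$, and the count decreases with that number fast enough to absorb the loss. The vectors can therefore be counted independently of each other, and the whole estimate factorises.

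Several ingredients are borrowed. The truncation of moments is that of \cite{EMV15,KM25}. From \cite{KM25} we also take the idea of a dyadic decomposition over dual vectors that pair almost integrally with the shift, together with the spacing argument in Lemma \ref{lemCount}; compare \cite[Lemma 5.5]{KM25} and \cite[Lemma 7]{EMV15}. Bounding a lattice point count by the inverse covolume of a sublattice is familiar from Schmidt \cite{Sch68} and Eskin, Margulis and Mozes \cite{EMM98}, and counting rational subspaces by means of successive minima goes back to Schmidt as well. Our use of Poisson summation is in the spirit of Siegel \cite{Si35}. No result of \cite{KM25} or \cite{EMV15} is assumed in the proofs below.

Section \ref{secLimit} states the limit theorem of \cite{MS10} and the main result, Theorem \ref{mainthm}, on mixed moments. Section \ref{secDual} bounds the count for an individual disc, and Section \ref{secEscape} integrates this bound over the sphere. Theorem \ref{mainthm} is deduced in Section \ref{secMain}, and Theorem \ref{thmPair} in Section \ref{secPair}. Appendix \ref{secFull}, which is not needed for either theorem, extends the range of moments.

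\section{Limit distribution and mixed moments}\label{secLimit}

For $0\leq c<1$, let $\cP_{c,T}$ be the set of non-zero $\by\in\cL_{\bxi}$ with $cT\leq\|\by\|\leq T$, so that $\#\cP_{c,T}\sim\frac{1-c^d}{d}VT^d$ as $T\to\infty$. Given $\sigma>0$ and $T$ large, denote by $\fD_{c,T}(\sigma,\bup)\subset\bS^{d-1}$ the open disc of volume $\frac{\sigma d}{1-c^d}T^{-d}$ about $\bup$, and put
$$
\cN_{c,T}(\sigma,\bup)=\#\{\by\in\cP_{c,T}:\by/\|\by\|\in\fD_{c,T}(\sigma,\bup)\}.
$$
Let $\fC_c(\sigma)=\{(x_1,\bx')\in\bR\times\bR^{d-1}:c<x_1<1,\ \|\bx'\|\leq\alpha x_1\}$, with $\alpha>0$ chosen so that this cone has volume $\sigma$. By a {\em random affine lattice} we mean $\Delta+\bb$, where the lattice $\Delta$ is distributed according to the Haar probability measure on $\SL(d,\bZ)\backslash\SL(d,\bR)$ and $\bb$ is uniform in $\bR^d/\Delta$.

\begin{thm}[Marklof and Str\"ombergsson]\label{thmDist}
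Let $\bxi\in\bR^d$ and $\underline\sigma\in\bR_{>0}^m$. There is a probability distribution $E_{c,\bxi}(\,\cdot\,,\underline\sigma)$ on $\bZ_{\geq0}^m$ such that
$$
\lim_{T\to\infty}\lambda\big(\{\bup:\cN_{c,T}(\sigma_j,\bup)=r_j\text{ for }j=1,\ldots,m\}\big)=E_{c,\bxi}(\underline r,\underline\sigma)
$$
for every $\underline r\in\bZ^m_{\geq 0}$ and every absolutely continuous Borel probability measure $\lambda$ on $\bS^{d-1}$. For $\bxi\notin\bQ^d$, it is the joint distribution of the numbers of points of a random affine lattice in $\fC_c(\sigma_1),\ldots,\fC_c(\sigma_m)$.
\end{thm}

See \cite[Theorem 2.1]{MS10} for $m=1$, and \cite[Theorems 6.3, 6.5, Remarks 6.4, 6.6 and Lemma 9.5]{MS10} in general. This theorem identifies the limit. It holds for every shift, including those for which the moments diverge, and gives no control of unbounded test functions.

For $\underline z\in\bC^m$, consider the mixed moment and its order,
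$$
\bM_\lambda(T,\underline z)=\int_{\bS^{d-1}}\prod_{j=1}^m\big(\cN_{c,T}(\sigma_j,\bup)+1\big)^{z_j}\,\lambda(d\bup),
\qquad
\eta=\sum_{j=1}^m\max\{\operatorname{Re}z_j,0\}.
$$
Our main task is to prove the following statement, which is \cite[Theorem 2.2]{KM25}.

\begin{thm}[Kim and Marklof]\label{mainthm}
Let $\bxi\in\bR^d$, $\underline\sigma\in\bR_{>0}^m$ and $\underline z\in\bC^m$, and let $\lambda$ be a probability measure with continuous density on $\bS^{d-1}$. Suppose that either
\begin{enumerate}
\item[{\rm (A1)}] $\eta<d$, or
\item[{\rm (A2)}] $\eta<d+1$, and $\bxi$ is vaguely Diophantine with parameters $(0,\eta-2,2)$ when $d=2$ and $(d-1,\eta-d,1)$ when $d\geq3$.
\end{enumerate}
Then
\begin{equation}\label{mixconv}
\lim_{T\to\infty}\bM_\lambda(T,\underline z)=\sum_{\underline r\in\bZ_{\geq0}^m}E_{c,\bxi}(\underline r,\underline\sigma)\prod_{j=1}^m(r_j+1)^{z_j}.
\end{equation}
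\end{thm}

We will prove \eqref{mixconv} under the single hypothesis
\begin{enumerate}
\item[(B)] $\eta<d+\frac1{d-1}$, and $\bxi$ is $(0,\eta-d,d)$-vaguely Diophantine.
\end{enumerate}
This covers all cases. Indeed, (A1) implies (B) because $\zeta\geq1$, and for $d=2$ the conditions (A2) and (B) are identical. For $d\geq3$ the series in (A2) dominates the one in (B). Its terms tend to zero, which by \eqref{dirichlet} forces $\eta<d+\frac1d$. Thus (A2) implies (B) here too.

Theorem \ref{thmPair} will follow from the case of second moments.

\begin{cor}\label{corSecond}
For $\bxi$ as in Theorem \ref{thmPair}, $\lambda$ as in Theorem \ref{mainthm} and $\sigma_1,\sigma_2>0$,
\begin{equation}\label{second}
\lim_{T\to\infty}\int_{\bS^{d-1}}\cN_{c,T}(\sigma_1,\bup)\,\cN_{c,T}(\sigma_2,\bup)\,\lambda(d\bup)=\sigma_1\sigma_2+\min\{\sigma_1,\sigma_2\}.
\end{equation}
\end{cor}

\section{The dual lattice}\label{secDual}

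In this section and the next we fix $c$ and $\sigma$, and take $T\geq T_0$, where $T_0\geq1$ is large enough for the discs to be defined. Constants may depend on $d,c,\sigma,M_0,\bxi$ and $\eta$, but on nothing else. We abbreviate
$$
\cN(\bup)=\cN_{c,T}(\sigma,\bup),\qquad \eps=T^{-\frac1{d-1}},\qquad\text{so that } T=\eps^{1-d}.
$$
The radius of $\fD_{c,T}(\sigma,\bup)$ is at most $C\eps^d$ for a constant $C\geq1$. Hence each point $\by$ counted by $\cN(\bup)$ has the form
\begin{equation}\label{tube}
\by=t\bup+\bw,\qquad t=\|\by\|\leq T,\qquad\|\bw\|\leq C\eps .
\end{equation}

Let $\Lambda=\bZ^d\,{}^{\mathrm t}\!M_0^{-1}$ be the lattice dual to $\bZ^dM_0$. If $\bx=\bm\,{}^{\mathrm t}\!M_0^{-1}\in\Lambda$, then
\begin{equation}\label{pairing}
\bx\cdot\by\equiv\bx\cdot(\bxi M_0)=\bm\cdot\bxi\pmod 1\qquad\text{for all }\by\in\cL_{\bxi}.
\end{equation}
For integers $l,q\geq0$ we define
$$
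\Lambda(l,q)=\big\{\bx\in\Lambda\setminus\{0\}:\ \eps\|\bx\|\leq2^{-l},\ |\bx\cdot(\bxi M_0)|_\bZ\leq2^{q-l}\big\}.
$$
The orthogonal projection to a subspace $W\subset\bR^d$ is denoted by $\pi_W$. We first recall a standard estimate.

\begin{lem}\label{lemMink}
Let $\Delta$ be a lattice in a Euclidean space $W$ of dimension $1\leq n\leq d$, and let $\bx_1,\ldots,\bx_n\in\Delta$ be linearly independent vectors whose lengths are the successive minima of $\Delta$. If $\cK\subset W$ is compact and convex, $0\in\cK$, and $\Delta\cap\cK$ spans $W$, then
$$
\#(\Delta\cap\cK)\ll\frac{\vol_W(\cK)}{\covol(\Delta)}\ll\frac{\vol_W(\cK)}{\|\bx_1\|\cdots\|\bx_n\|}.
$$
\end{lem}

\begin{proof}
The parallelepiped spanned by $n$ independent vectors of $\Delta\cap\cK$ lies in $n\cK$ and contains a fundamental domain for $\Delta$. The translates of this domain by the points of $\Delta\cap\cK$ are disjoint subsets of $(n+1)\cK$, which gives the first bound. The second is Minkowski's second theorem, $\|\bx_1\|\cdots\|\bx_n\|\ll\covol(\Delta)$; see \cite[Chapter VIII]{C59}.
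\end{proof}

The next lemma describes the directions in which the count is large.

\begin{lem}\label{lemLarge}
There is a constant $K_0\geq1$ with the following property. If $\cN(\bup)>K_0$, then there are integers $1\leq n\leq d-1$ and $q,l_1,\ldots,l_n\geq0$, and linearly independent vectors $\bx_i\in\Lambda(l_i,q)$, $i=1,\ldots,n$, with span $W$, such that
\begin{equation}\label{large}
\|\pi_W\bup\|\leq2^q\eps^d,\qquad\cN(\bup)\leq K_0\,2^{l_1+\cdots+l_n-q}.
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be the symmetric matrix that multiplies $\bup$ by $T$ and $\bup^\perp$ by $\eps$. Then $\det A=1$, and the points \eqref{tube} satisfy $\|\by A^{-1}\|\leq C+1$. Fix a Schwartz function $f\geq0$ on $\bR^d$ such that $f\geq1$ on the ball of radius $C+1$ and $\widehat f$ is supported in the unit ball. (Take $f=2|\widehat g|^2$, where $g\geq0$ is smooth, has integral one and is supported close enough to $0$.) By Poisson summation,
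\begin{equation}\label{poisson}
\cN(\bup)\leq\sum_{\by\in\cL_{\bxi}}f(\by A^{-1})\leq\sum_{\bx\in\Lambda}|\widehat f(\bx A)|\ll\#(\Lambda\cap\cE),
\end{equation}
where $\cE$ is the ellipsoid $\{\bx:\|\bx A\|\leq1\}$. Note that
\begin{equation}\label{slab}
\|\bx\|\leq\eps^{-1},\qquad|\bx\cdot\bup|\leq\eps^{d-1}\qquad\text{for all }\bx\in\cE.
\end{equation}

Let $W$ be the span of $\Lambda\cap\cE$ and $n=\dim W$. If $n=0$, then \eqref{poisson} gives $\cN(\bup)\ll1$. The same holds if $n=d$, by the first bound in Lemma \ref{lemMink}, since $\cE$ has the volume of the unit ball. For $K_0$ large we therefore have $1\leq n\leq d-1$.

Choose independent $\bx_1,\ldots,\bx_n$ realising the Euclidean successive minima of $\Lambda\cap W$. They need not lie in $\cE$. But $W$ is spanned by lattice vectors of length at most $\eps^{-1}$, so $\|\bx_i\|\leq\eps^{-1}$. We can thus define integers $l_i\geq0$ and $q\geq0$ by
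$$
2^{-l_i-1}<\eps\|\bx_i\|\leq2^{-l_i},\qquad 2^{q-1}<C+\eps^{-d}\|\pi_W\bup\|\leq2^q .
$$
The first inequality in \eqref{large} is then clear. By \eqref{slab}, the section $\cE\cap W$ is contained both in the ball of radius $\eps^{-1}$ and in the slab $|\bx\cdot\pi_W\bup|\leq\eps^{d-1}$. Hence
$$
\vol_W(\cE\cap W)\ll\frac{\eps^{-n}}{\max\{1,\eps^{-d}\|\pi_W\bup\|\}}\ll\eps^{-n}2^{-q}.
$$
Now \eqref{poisson} and Lemma \ref{lemMink}, applied to $\Lambda\cap W$ and $\cE\cap W$, give
$$
\cN(\bup)\ll2^{-q}\prod_{i=1}^n(\eps\|\bx_i\|)^{-1}\ll2^{l_1+\cdots+l_n-q},
$$
which is the second inequality in \eqref{large} if $K_0$ is large.

Finally, since $\cN(\bup)>0$, there is a point $\by\in\cL_{\bxi}$ of the form \eqref{tube}. It satisfies
\begin{equation}\label{proj}
\|\pi_W\by\|\leq T\|\pi_W\bup\|+C\eps\leq2^q\eps .
\end{equation}
Thus $|\bx_i\cdot\by|=|\bx_i\cdot\pi_W\by|\leq2^{q-l_i}$, and \eqref{pairing} shows that $\bx_i\in\Lambda(l_i,q)$.
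\end{proof}

\section{Escape of mass}\label{secEscape}

We now show that large values of $\cN$ carry little mass, uniformly in $T$.

\begin{prop}\label{mainprop}
If $\eta\geq0$ and $\bxi$ satisfy {\rm (B)}, then
\begin{equation}\label{nonescape}
\lim_{K\to\infty}\ \sup_{T\geq T_0}\ \int_{\cN(\bup)>K}\cN(\bup)^\eta\,d\bup=0 .
\end{equation}
\end{prop}

The only counting required is that of single vectors.

\begin{lem}\label{lemCount}
For all $l,q\geq0$ we have $\#\Lambda(l,q)\ll\eps^{-d}\,2^{-dl}\,\zeta(\bxi,2^{l-q-1})^{-d}$.
\end{lem}

\begin{proof}
If $\bm\,{}^{\mathrm t}\!M_0^{-1}$ is the difference of two distinct points of $\Lambda(l,q)\cup\{0\}$, then $|\bm\cdot\bxi|_\bZ\leq2^{q-l+1}$, and so $|\bm|\geq\zeta(\bxi,2^{l-q-1})$. These points are therefore $\delta$-separated for some $\delta\gg\zeta(\bxi,2^{l-q-1})$. They lie in the ball of radius $X=\eps^{-1}2^{-l}$ about $0$. If $X<\delta$, then $\Lambda(l,q)$ is empty, because $0$ is one of the points. Otherwise a comparison of volumes gives $\#\Lambda(l,q)\leq(3X/\delta)^d$.
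\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
We may assume $\eta>d-1$, since the integrand increases with $\eta$ and (B) holds for every $\eta<d$. Put $\mu=\eta-d$ and $\mu_+=\max\{\mu,0\}$.

If $W$ is a subspace of dimension $1\leq n\leq d-1$ and $\cK\subset W$ is a compact convex set containing $0$, then
\begin{equation}\label{belt}
\vol_{\bS^{d-1}}\{\bup:\pi_W\bup\in\cK\}\ll\vol_W(\cK),
\end{equation}
because the segments joining $0$ to these $\bup$ lie in the product of $\cK$ with the unit ball of $W^\perp$. In particular, for given $\bx_1,\ldots,\bx_n$ and $q$, the first inequality in \eqref{large} confines $\bup$ to a set of volume $\ll(2^q\eps^d)^n$. By Lemma \ref{lemCount}, the directions to which Lemma \ref{lemLarge} assigns given values of $n,q,l_1,\ldots,l_n$ thus lie in a set of volume
$$
\ll(2^q\eps^d)^n\prod_{i=1}^n\#\Lambda(l_i,q)\ll2^{nq}\prod_{i=1}^n2^{-dl_i}\zeta(\bxi,2^{l_i-q-1})^{-d}.
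$$
Observe that $\eps$ has cancelled. With the second inequality in \eqref{large} we obtain, for $K\geq K_0$,
\begin{equation}\label{tail}
\int_{\cN(\bup)>K}\cN(\bup)^\eta\,d\bup\ll\sum_{n=1}^{d-1}\ \sum_{\substack{q,l_1,\ldots,l_n\geq0\\ 2^{l_1+\cdots+l_n-q}>K/K_0}}2^{(n-\eta)q}\prod_{i=1}^n\frac{2^{\mu l_i}}{\zeta(\bxi,2^{l_i-q-1})^{d}} .
\end{equation}
The right-hand side is a tail of a series that does not involve $T$. It is therefore enough to prove the convergence of the complete series
\begin{equation}\label{series}
\sum_{n=1}^{d-1}\sum_{q=0}^\infty2^{(n-\eta)q}S(q)^n,\qquad\text{where}\quad S(q)=\sum_{l=0}^\infty\frac{2^{\mu l}}{\zeta(\bxi,2^{l-q-1})^{d}} .
\end{equation}
Use $\zeta\geq1$ for $l\leq q$, and shift the index for $l>q$. As $\bxi$ is $(0,\mu,d)$-vaguely Diophantine, this gives
\begin{equation}\label{Sq}
S(q)\leq\sum_{l=0}^q2^{\mu l}+2^{\mu q}\sum_{l=1}^\infty\frac{2^{\mu l}}{\zeta(\bxi,2^{l-1})^{d}}\ll(q+1)\,2^{\mu_+q}.
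\end{equation}
Hence \eqref{series} converges provided that $(d-1)(1+\mu_+)<\eta$. For $\mu<0$ this is our assumption $\eta>d-1$. For $\mu\geq0$ we have $\mu<\frac1{d-1}$ by (B), and so $(d-1)(1+\mu)<d\leq\eta$.
\end{proof}

\section{The truncation lemma}\label{secMain}

\begin{lem}\label{lemTrunc}
Let $\underline\sigma\in\bR^m_{>0}$, let $\underline z\in\bC^m$ have order $\eta$, and let $\lambda$ have continuous density. If \eqref{nonescape} holds for $\sigma=\max_j\sigma_j$, then the series in \eqref{mixconv} converges absolutely and \eqref{mixconv} holds.
\end{lem}

\begin{proof}
The discs are nested, so $\cN(\bup)=\max_j\cN_{c,T}(\sigma_j,\bup)$. The integrand of $\bM_\lambda(T,\underline z)$ therefore has modulus at most $(\cN(\bup)+1)^\eta$. Since $\lambda$ has bounded density, \eqref{nonescape} shows that $\int(\cN+1)^\eta\,d\lambda$ is bounded in $T$. By Theorem \ref{thmDist} and Fatou's lemma, $\sum_{\underline r}(|\underline r|+1)^\eta E_{c,\bxi}(\underline r,\underline\sigma)$ is finite, which gives the absolute convergence.

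Now split $\bM_\lambda(T,\underline z)$ according to whether $\cN(\bup)\leq K$ or $\cN(\bup)>K$. By Theorem \ref{thmDist}, the first part tends, as $T\to\infty$, to the sum of the terms with $|\underline r|\leq K$ in \eqref{mixconv}. By \eqref{nonescape}, the second part tends to zero as $K\to\infty$, uniformly in $T$. Let first $T$ and then $K$ tend to infinity.
\end{proof}

Since each of (A1) and (A2) implies (B), Theorem \ref{mainthm} follows from Proposition \ref{mainprop} and Lemma \ref{lemTrunc}.

\section{Proof of Corollary \ref{corSecond} and Theorem \ref{thmPair}}\label{secPair}

\subsection{Proof of Corollary \ref{corSecond}}
The assumptions allow us to apply Theorem \ref{mainthm} with $\underline z=(1,1)$, $(1,0)$ and $(0,1)$. It follows that the limit in \eqref{second} exists and equals $\sum_{\underline r}r_1r_2E_{c,\bxi}(\underline r,\underline\sigma)$. As $\bxi\notin\bQ^d$, this is the expected number of pairs $(\by,\by')\in\fC_c(\sigma_1)\times\fC_c(\sigma_2)$ of points of a random affine lattice $\Delta+\bb$. We evaluate it as in \cite[Proposition 14]{EMV15}. Writing $\by'=\by+\bx$ and averaging over $\bb$, we get
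$$
\sum_{\bx\in\Delta}F(\bx),\qquad F(\bx)=\vol_{\bR^d}\big(\fC_c(\sigma_1)\cap(\fC_c(\sigma_2)-\bx)\big).
$$
The cones are nested, so $F(0)=\min\{\sigma_1,\sigma_2\}$. Siegel's mean value theorem \cite{Si45} states that, for continuous $F$ of compact support, the mean of $\sum_{\bx\in\Delta\setminus\{0\}}F(\bx)$ is $\int_{\bR^d}F$. In our case this integral equals $\sigma_1\sigma_2$. \qed

\subsection{Proof of Theorem \ref{thmPair}}
Take $c=0$, let $\lambda$ be the normalised volume, and put $N(T)=\#\cP_{0,T}$. For $a>0$ write $D_j(a)=\fD_{0,T}(\beta(a),\bup_j)$, and let $\theta_T(a)$ be the radius of this disc. As $T\to\infty$,
$$
\lambda(D_j(a))\sim\frac{\beta(a)}{N(T)},\qquad\theta_T(a)\sim a\,\ell_{N(T)}.
$$
Let $0<b<a$. For $\sigma_1=\beta(a)$ and $\sigma_2=\beta(b)$, the integral in \eqref{second} is the sum of $\lambda(D_i(a)\cap D_j(b))$ over all $i,j\leq N(T)$. The terms with $i=j$ contribute $\beta(b)+o(1)$, and therefore
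$$
\sum_{\substack{i,j\leq N(T)\\ i\neq j}}\frac{\lambda(D_i(a)\cap D_j(b))}{\lambda(D_j(b))}\sim\beta(a)N(T).
$$
Each summand lies in $[0,1]$. It is $1$ if $\bd(\bup_i,\bup_j)\leq\theta_T(a)-\theta_T(b)$, and it is $0$ if $\bd(\bup_i,\bup_j)>\theta_T(a)+\theta_T(b)$. Hence
\begin{equation}\label{sandwich}
Q_{N(T)}\big(\theta_T(a)-\theta_T(b)\big)\leq(\beta(a)+o(1))N(T)\leq Q_{N(T)}\big(\theta_T(a)+\theta_T(b)\big).
\end{equation}

Given a large $N$, set $T=\|\by_N\|$. Then $N(T-1)\leq N\leq N(T)$, and these three numbers are asymptotically equal. Fix $s>0$ and $0<b<s/3$. Apply the left inequality of \eqref{sandwich} at $T$ with $a=s+2b$, and the right inequality at $T-1$ with $a=s-2b$. Since $Q_N(\theta)$ is non-decreasing in both $N$ and $\theta$, we find
$$
\beta(s-2b)\leq\liminf_{N\to\infty}R_N^2(s)\leq\limsup_{N\to\infty}R^2_N(s)\leq\beta(s+2b).
$$
It remains to let $b\to0$. \qed

\appendix

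\section{Moments of all orders below $d+1$}\label{secFull}

The restriction $\eta<d+\frac1{d-1}$ in (B) can be removed by recording the point $\pi_W\by$ in \eqref{proj}, and not merely a bound for its length.

\begin{thm}\label{thmFull}
The conclusion of Theorem \ref{mainthm} holds whenever $\bxi$ is $(0,\eta-d,d)$-vaguely Diophantine.
\end{thm}

For $\bxi$ of Diophantine type $\kappa$ this covers $\eta<d+\frac d\kappa$, which is the range of \cite{EMV15} when $d=2$. For $d\geq3$, hypothesis (A2) gives only $\eta<d+\frac1\kappa$. Almost every $\bxi$ is of type $\kappa$ for all $\kappa>d$, and for such shifts we obtain all $\eta<d+1$. The moment of order $d+1$ of the limit distribution is infinite \cite[Section 4]{KM25}.

\begin{proof}
By Lemma \ref{lemTrunc} it suffices to prove \eqref{nonescape}. Put $\mu=\eta-d$. The case $\mu\leq0$ falls under (B), and \eqref{dirichlet} rules out $\mu\geq1$. So let $0<\mu<1$.

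Suppose $\cN(\bup)>K_0$, and keep the notation from the proof of Lemma \ref{lemLarge}. Put $\bu=\pi_W\by$, and let $p\geq0$ be the least integer with $\|\bu\|\leq2^p\eps$. By \eqref{proj}, $p\leq q$. We have
$$
\bx_i\cdot\bu\in\bx_i\cdot(\bxi M_0)+\bZ,\qquad|\bx_i\cdot\bu|\leq2^{p-l_i}.
$$
Thus $\bx_i\in\Lambda(l_i,p)$. Moreover these $n$ inner products determine $\bu\in W$, so for given $\bx_1,\ldots,\bx_n$ and $p$ there are $\ll\prod_i(1+2^{p-l_i})$ possibilities for $\bu$.

Now fix $\bu$ and $q$ as well. If $p\geq1$, then $\|\bu\|>2^{p-1}\eps$. Since $\bu=t\pi_W\bup+\pi_W\bw$, the distance from $\pi_W\bup$ to the line $\bR\bu$ is
$$
\frac{\|\pi_W\bup\wedge\bu\|}{\|\bu\|}=\frac{\|\pi_W\bup\wedge\pi_W\bw\|}{\|\bu\|}\leq 2C\cdot2^{q-p}\eps^d .
$$
We also have $\|\pi_W\bup\|\leq2^q\eps^d$. Applying \eqref{belt} to a cylinder with axis $\bR\bu$, we see that $\bup$ lies in a set of volume $\ll2^{-(n-1)p}(2^q\eps^d)^n$. For $p=0$ the same bound follows by applying \eqref{belt} to a ball.

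Exactly as in \eqref{tail}, the integral in \eqref{nonescape} is now bounded by a constant times a tail of the series
$$
\sum_{n=1}^{d-1}\ \sum_{0\leq p\leq q}2^{(n-\eta)q-(n-1)p}\bigg(\sum_{l=0}^\infty\frac{(1+2^{p-l})\,2^{\mu l}}{\zeta(\bxi,2^{l-p-1})^{d}}\bigg)^n .
$$
The sum in brackets is at most $S(p)+2^p\sum_{l\geq0}2^{(\mu-1)l}$. The bound \eqref{Sq} used only the Diophantine condition, and $\mu<1$, so this is $\ll2^p$. The series is therefore
$$
\ll\sum_{n=1}^{d-1}\ \sum_{0\leq p\leq q}2^{(n-\eta)q+p}\ll\sum_{n=1}^{d-1}\sum_{q=0}^\infty2^{(n+1-\eta)q},
$$
which is finite because $n+1\leq d<\eta$.
\end{proof}

\end{document}
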